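# Parallel Token Swapping: Routing on Grids and Lattices within a Constant Factor of Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In parallel token swapping, also known as routing via matchings, a permutation of tokens on a graph has to be realized by as few rounds of disjoint swaps as possible. We give a constant-factor approximation algorithm for grids with arbitrary side lengths. It works in every fixed dimension and on lattices such as the heavy-hex lattice. The best previous guarantee for a plane grid with shorter side $h$ was $2\,\mathrm{OPT}+2h$.

For plane grids we show that the optimum is $\Theta(d+\sqrt{\Phi})$, where $d$ is the largest distance of a token from its target and $\Phi$ is the largest winding number of the permutation. Arbitrary two-qubit gates without ancillas cannot beat this bound.

On the negative side, we prove that no constant factor is achievable on general graphs of bounded degree, or for colored tokens on plane grids, unless P = NP.

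## 1 Introduction

Rearranging data by exchanges between neighbors is a classic theme of parallel computing. In the model of Alon, Chung and Graham [2] from 1994, each vertex of a graph holds one token, and a round swaps the tokens along the edges of a matching. The problem has since become central to qubit routing [10], where a round is a layer of SWAP gates and the graph is usually a grid or a similar lattice.

The worst case on a grid is well understood: the number of rounds is proportional to the diameter. A given permutation can be far easier, however, and one would like a schedule that is nearly optimal for that permutation.

For robots that may *rotate* along cycles, Demaine, Fekete, Keldenich, Meijer and Scheffer [11] showed that $O(d)$ steps suffice on a grid if no robot is more than $d$ from its target. Aichholzer et al. [1] stated that this carries over to swaps. Bansal, Günlük and Shapley [7] pointed out that the transfer fails, because the algorithm depends on rotations. They achieved $2\,\mathrm{OPT}+2h$ rounds on grids with shorter side $h$, which guarantees a constant factor only for bounded $h$. This left the case of general grids open. We settle it here.

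### 1.1 Our Results

- We give a polynomial-time $O(1)$-approximation for parallel token swapping on grids of any fixed dimension; see Theorem 6. It also covers the heavy-hex lattice and the diagonal grid, which [7] names as cases needing further research.
- For plane grids we determine the optimum of every instance up to a constant factor; see Theorem 7. The worst-case ratio between the optimum and $d$ is $\Theta(\sqrt h)$; see Corollary 8. So no algorithm achieves constant stretch with swaps, and a new lower bound is needed.
- On general graphs of bounded degree, approximation within any constant factor is NP-hard; see Theorem 5. To our knowledge, only factors below $4/3$ had been excluded.
- For colored tokens, approximation within any constant factor is NP-hard already on plane grids; see Theorem 14.
- On plane grids, our schedules have optimal depth up to a constant factor among all ancilla-free quantum circuits; see Theorem 15.

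Our starting point is the key idea of [11]: cut the grid into tiles, view the traffic between tiles as a circulation, and decompose this circulation into pieces that can be realized in parallel. Their pieces are nested cycles, which swaps cannot rotate quickly. We decompose the circulation into cycles of four tiles instead, and we show that the multiplicities needed for this also bound the optimum from below.

### 1.2 Related Work

Alon et al. [2] bound the worst-case number of rounds for trees, products and other families. For a given permutation, it is NP-complete to decide whether three rounds suffice [6, 16], and the problem is NP-hard even on subdivided stars [1]. Kawahara et al. [16] achieve $\mathrm{OPT}+1$ on paths. Bansal et al. [7] give constant factors for cycles and subdivided stars, and their bound for grids extends to colored tokens. Their lower bound for cycles uses the fact that swaps create no net flow, as do ours. Banerjee et al. [5] develop a locality-aware heuristic for grids.

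Two related problems behave differently. The *total* number of swaps can be approximated within a factor of 4 on all graphs [17]; see [15] for hardness. With rotations, constant stretch is possible in the plane [11] and, by independent work of Yu [21], in every fixed dimension. In that model, colored instances reduce to labeled ones by bottleneck matching [11].

We use several ideas from other areas. Describing a planar circulation by numbers on the faces is classical [14]. It is known from chiral Floquet systems that a constant number of swap layers can rotate the boundary of a region [18, 20]. Our quantum bound adapts the index of Gross, Nesme, Vogts and Werner [13], in the entropic form of Gong, Piroli and Cirac [12]; see Bapat et al. [8] for worst-case bounds on quantum routing. Our reductions use Hadamard matrices in the manner of Arora, Babai, Stern and Sweedyk [3] and of Charikar, Newman and Nikolov [9].

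## 2 Preliminaries

An instance consists of a connected graph $G$ and a permutation $\pi$ of its vertices. The token that starts at $v$ has *target* $\pi(v)$. A *schedule* is a sequence of rounds that brings all tokens to their targets, and $\mathrm{rt}(\pi)=\mathrm{OPT}$ is the minimum number of rounds. We compose permutations from right to left. Clearly $\mathrm{rt}(\sigma\tau)\le \mathrm{rt}(\sigma)+\mathrm{rt}(\tau)$ and $\mathrm{rt}(\sigma^{-1})=\mathrm{rt}(\sigma)$.

A *flow* is an antisymmetric function on the directed edges. It is a *circulation* if it is conserved at every vertex. A walk $W$ defines a flow $[W]$, whose value on $(u,v)$ is the number of steps from $u$ to $v$ minus the number of steps from $v$ to $u$. A map between graphs that sends adjacent vertices to equal or adjacent vertices projects walks to walks and circulations to circulations.

Every swap sends one token each way along an edge. This gives the following.

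**Observation 1.** *Let $Z_v$ be the walk of token $v$ in a schedule with $T$ rounds. Then $\sum_v[Z_v]=0$, and every edge is traversed at most $T$ times in each direction.*

**Lemma 2** (Alon, Chung and Graham [2]). *Every permutation is a product of two involutions, so it takes at most two rounds on a complete graph. Every permutation of a $k$-dimensional grid with sides at most $\ell$ takes at most $(2k-1)\ell$ rounds. Both schedules can be found in polynomial time.*

**Lemma 3.** *On a graph of bounded degree, an involution that moves every token a bounded distance can be routed in $O(1)$ rounds.*

*Proof.* Join the two vertices of each transposition by a shortest path. A bounded number of swaps along this path exchanges its ends and restores its interior. The transpositions are disjoint and the degree is bounded, so each path meets $O(1)$ others. Color the paths greedily and process one color at a time. ∎

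Write $[n]=\{1,\dots,n\}$.

**Definition 4.** A *$(k,b)$-lattice graph* is a graph $G$, given together with a map $p$ from its vertices onto a grid $[n_1]\times\dots\times[n_k]$, such that

1. every fiber of $p$ has at most $b$ vertices;
2. $\|p(u)-p(v)\|_1\le b$ for every edge $uv$;
3. $\mathrm{dist}_G(u,v)\le b$ whenever $\|p(u)-p(v)\|_1\le 1$.

Grids are the case $b=1$. The usual rectangular patches of the triangular, honeycomb, heavy-hex and diagonal lattices are $(2,O(1))$-lattice graphs, where $p$ maps a vertex to its unit cell. For lattice graphs we set $d=\max_v\|p(v)-p(\pi(v))\|_1$.

On a plane grid, the *hook* of token $v$ is the path from $v$ to $\pi(v)$ that runs first horizontally and then vertically. The hooks sum to a circulation. It can be written uniquely as $\sum_s\varphi(s)[s]$, where $s$ ranges over the unit squares, oriented counterclockwise. We call $\varphi(s)$ the *winding number* of $\pi$ at $s$, and set $\Phi=\max_s|\varphi(s)|$. Equivalently, $\varphi(s)$ is the number of hooks that cross the upward ray from the center of $s$ to the left, minus the number that cross it to the right.

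## 3 Labeled Tokens

We begin by showing that some restriction on the graph is necessary.

**Theorem 5.** *There are constants $\Delta$ and $T_0$ such that, for every $g\ge T_0$, it is NP-hard to distinguish $\mathrm{rt}(\pi)\le T_0$ from $\mathrm{rt}(\pi)>g$ on graphs of maximum degree at most $\Delta$.*

The idea is that a long cycle can be rotated quickly only if the rotation is cancelled along discs attached to it. We let cycles represent equations and discs represent variables, so that a short schedule corresponds to a small integer solution of a linear system. The proof is in Section 6.2.

Our main result is that lattices are tractable.

**Theorem 6.** *For all fixed $k$ and $b$, there is a polynomial-time algorithm that computes a schedule with $O(\mathrm{rt}(\pi))$ rounds for every permutation $\pi$ of a $(k,b)$-lattice graph.*

In the plane, the optimum has a closed form.

**Theorem 7.** *Every permutation of an $n_1\times n_2$ grid satisfies $\mathrm{rt}(\pi)=\Theta(d+\sqrt\Phi)$, with absolute constants.*

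**Corollary 8.** *Let $h=\min\{n_1,n_2\}\ge2$. Every permutation satisfies $\mathrm{rt}(\pi)=O(d+\sqrt{dh})$, and some permutation with $d=1$ needs $\Omega(\sqrt h)$ rounds.*

Theorem 7 and Corollary 8 are derived in Section 6.1. The rest of this section proves Theorem 6. Its hidden constants depend only on $k$ and $b$.

### 3.1 Outline of the Algorithm of Theorem 6

We try the scales $L=1,2,4,\dots$ in turn. At each scale that is large enough compared with $d$, we proceed as follows.

- **Step 1:** Cut the graph into tiles of side about $L$, and compute the circulation between the tiles.
- **Step 2:** Write the circulation as a sum of 4-cycles of tiles with small multiplicities. If the multiplicities are too large, go on to the next scale.
- **Step 3:** Cancel the circulation by moving spare tokens around these 4-cycles, and exchange the tokens that have to change tiles in pairs.

Step 2 succeeds as soon as $L$ is a large enough multiple of the optimum, and Step 3 takes $O(L)$ rounds.

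### 3.2 Details of the Algorithm of Theorem 6

Let $G^+$ be the graph on the vertices of $G$ in which distinct vertices $u,v$ are adjacent if $\|p(u)-p(v)\|_1\le1$. Both graphs have bounded degree, and the ends of an edge of either graph are at distance at most $b$ in the other. By Lemma 3, each graph simulates a round of the other in $O(1)$ rounds. We may therefore assume $G=G^+$. In particular, $d\le \mathrm{rt}(\pi)$.

**Lemma 9.** *Let $Q$ be a box of the underlying grid with sides at most $\ell$. Every permutation of $p^{-1}(Q)$ can be routed inside $p^{-1}(Q)$ in $O(\ell)$ rounds.*

*Proof.* By Lemma 2, it suffices to route an involution. Its transpositions within fibers take one round. The others form a multigraph on $Q$ of maximum degree at most $b$, which we split greedily into $2b-1$ matchings. For each matching, choose one vertex from every fiber, including all vertices that this matching exchanges. The chosen vertices induce a copy of $Q$, so Lemma 2 applies. ∎

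#### 3.2.1 Step 1: The Tiles and Their Circulation

Let $L\ge d$. If $n_i\ge L$, cut $[n_i]$ into $\lfloor n_i/L\rfloor$ intervals of length $L$, adding the remainder to the last one. Otherwise leave $[n_i]$ as one interval. A *tile* is the preimage under $p$ of a product of intervals. Put
$$m=\prod_{i=1}^k\min\{L,n_i\}.$$
Every tile has at least $m$ vertices. If direction $i$ has more than one interval, then a tile has $O(m/L)$ vertices with any given $i$th coordinate. In particular, two tiles are joined by $O(m/L)$ edges.

The tiles, indexed by their intervals, form a grid $H$. A *block* is a box of $H$ in which every index takes at most two values. A *square* is a 4-cycle of $H$, with a fixed orientation. For tiles $X,Y$ in a common block, the *route* $R(X,Y)$ is the path in $H$ that corrects the differing indices in the order $1,\dots,k$.

Let $X_v$ be the tile containing $v$. As $d\le L$, the tiles $X_v$ and $X_{\pi(v)}$ lie in a common block. Define
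$$f=\sum_v\,[R(X_v,X_{\pi(v)})].$$
Each tile is the start and the target of equally many tokens, so $f$ is a circulation.

**Definition 10.** A *filling* is a real function $y$ on the squares with $\sum_q y(q)[q]=f$. Its *norm* is $\|y\|=\max_q|y(q)|$, or $0$ if there are no squares.

#### 3.2.2 Step 2: Finding a Small Filling

The next lemma is our lower bound on the optimum.

**Lemma 11.** *If $\pi$ has a schedule with $T\le L$ rounds, then there is an integer filling of norm $O(Tm/L)$.*

*Proof.* Fix a token $v$ and let $X=X_v$. Any two positions of the token differ by at most $L$ in each coordinate, so all tiles that it visits lie in one block.

Let $Y,Y'$ be adjacent tiles of this block that differ in index $i$. The routes $R(X,Y)$ and $R(X,Y')$ coincide while they correct the indices below $i$. Then exactly one of them takes a step in direction $i$, and afterwards they run in parallel. Hence
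$$[R(X,Y)]+[YY']-[R(X,Y')] \tag{1}$$
is a signed sum of distinct squares of the block, namely those between the two parallel parts.

Let $\bar Z_v$ be the projection to $H$ of the walk of the token. Summing (1) over the steps $YY'$ of $\bar Z_v$ gives $[\bar Z_v]-[R(X_v,X_{\pi(v)})]$. By Observation 1, summing this over all $v$ gives $-f$. After a change of sign we have an integer filling $y$.

Each move of a token between two tiles contributes at most $1$ to $|y(q)|$, and it contributes only if these tiles share a block with $q$. There are $O(1)$ such pairs of tiles. Each pair is joined by $O(m/L)$ edges, and each edge is traversed at most $2T$ times. ∎

For $k\le2$ the filling is unique. In higher dimensions we have to search for a good one.

**Lemma 12.** *We can compute in polynomial time an integer filling whose norm exceeds the minimum norm of a filling by at most $2k$.*

*Proof.* The unit cubes of $H$ form a cell complex whose union is a box, and is thus contractible. Let $\partial$ be its boundary operator. As its first homology vanishes, there is an integer filling $y_0$. We find one by solving a system of linear equations over the integers. We also find a real filling $y_1$ of minimum norm by linear programming.

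We have $\partial(y_1-y_0)=0$, and the second homology vanishes. So $y_1-y_0=\partial z$ for a real combination $z$ of three-dimensional cubes, which Gaussian elimination finds.

Round the coefficients of $z$ down and put $y=y_0+\partial\lfloor z\rfloor$. This is an integer filling, and $y-y_1=\partial(\lfloor z\rfloor-z)$. Every square is a face of at most $2k$ three-dimensional cubes, so $\|y-y_1\|\le2k$. ∎

#### 3.2.3 Step 3: Turning a Filling into a Schedule

**Lemma 13.** *There is a constant $\varepsilon\in(0,1]$, depending only on $k$ and $b$, with the following property. If $d\le\varepsilon L$ and we are given an integer filling $y$ with $\|y\|\le\varepsilon m$, then we can compute a schedule with $O(L)$ rounds in polynomial time.*

*Proof.* Call a permutation *local* if each of its cycles lies within one block. A local permutation takes $O(L)$ rounds. To see this, assign each cycle to a block whose $i$th index ranges over $\{a_i,a_i+1\}$, clipped to $H$. Blocks with the same parities of $a_1,\dots,a_k$ are equal or disjoint, so $2^k$ parallel applications of Lemma 9 suffice. We will write $\pi$ as a product of five local permutations.

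*Spare vertices.* Call $v$ *spare* if $\pi(v)\in X_v$. Choose a permutation $\alpha$ that maps each tile to itself and satisfies $\alpha(\pi(v))=v$ for all spare $v$. Then $\pi'=\alpha\pi$ fixes all spare vertices, and $\pi'(v)\in X_{\pi(v)}$ for all $v$.

If $v$ is not spare, then in some direction that has been cut, its coordinate is among the first $d$ or the last $d$ of its interval. So a tile has only $O(dm/L)=O(\varepsilon m)$ vertices that are not spare.

We reserve pairwise distinct spare vertices for two purposes.

- For every square $q$, we reserve $|y(q)|$ quadruples, each with one vertex in every tile of $q$.
- For every non-spare $v$ whose route is $Y_0,Y_1,\dots,Y_r$, we reserve vertices $u_1\in Y_1,\dots,u_{r-1}\in Y_{r-1}$.

A tile lies in $O(1)$ squares, and the routes through it start in at most $3^k$ tiles. So it has to supply $O(\varepsilon m)$ spare vertices, and it has $m-O(\varepsilon m)$ of them. The hidden constants do not depend on $\varepsilon$, so the supply suffices for small enough $\varepsilon$.

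*Cancelling the circulation.* Let $\rho$ rotate each quadruple by one step around its square $q$. The rotation goes against the orientation of $q$ if $y(q)>0$, and along it if $y(q)<0$. Let $\tau$ be the product of the disjoint cycles $(v\;u_1\;\dots\;u_{r-1})$. Both permutations are local.

The permutation $\sigma=\pi'\tau\rho$ agrees with $\rho$ on the quadruples. For each non-spare $v$, it maps
$$v\mapsto u_1\mapsto\dots\mapsto u_{r-1}\mapsto\pi'(v).$$
It fixes all other vertices. Thus $\sigma$ moves every token to its own tile or an adjacent one, and the total flow of these moves in $H$ is $f-\sum_qy(q)[q]=0$.

*Exchanging in pairs.* It follows that, for adjacent tiles $X$ and $Y$, the permutation $\sigma$ sends as many vertices from $X$ to $Y$ as from $Y$ to $X$. Pair these vertices up, and let $\beta$ be the involution that exchanges all pairs. It is local. Moreover, $\gamma=\sigma\beta$ maps every tile to itself. Indeed, if $v\in X$ is paired with $w\in Y$, then $\gamma(v)=\sigma(w)\in X$. Altogether,
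$$\pi=\alpha^{-1}\gamma\,\beta\,\rho^{-1}\tau^{-1},$$
and all five factors are local. ∎

*Proof of Theorem 6.* Assume $T=\mathrm{rt}(\pi)\ge1$. For $L=1,2,4,\dots$ with $d\le\varepsilon L$, compute a filling $y$ by Lemma 12. Stop at the first $L$ with $\|y\|\le\varepsilon m$, and apply Lemma 13.

Let $c$ be a sufficiently large constant and suppose $L\ge cT$. Then $d\le T\le\varepsilon L$. If $H$ has no square, then $\|y\|=0$. Otherwise $m\ge L^2\ge c^2$, and Lemmas 11 and 12 give $\|y\|\le O(m/c)+2k\le\varepsilon m$. So we stop at some $L\le 2cT$, and the schedule has $O(T)$ rounds. By Lemma 9, $T$ is at most linear in the number of vertices, so the running time is polynomial. ∎

## 4 Colored Tokens

In the colored problem, tokens and vertices have colors, and every token has to reach some vertex of its own color. The optimum is the minimum of $\mathrm{rt}(\pi)$ over all permutations that achieve this. With rotations, it suffices to choose targets that minimize $d$. With swaps, the choice also has to keep the winding numbers small, and this is hard.

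**Theorem 14.** *There is a constant $T_1$ such that, for every $g\ge T_1$, it is NP-hard to distinguish colored instances on plane grids with optimum at most $T_1$ from those with optimum greater than $g$.*

So the colored bound $2\,\mathrm{OPT}+2h$ of [7] cannot be improved to $O(\mathrm{OPT})$ unless P = NP. The proof is in Section 7.

## 5 Quantum Gates

Now place one qubit on each vertex of a plane grid, with no ancillas. In each layer of a circuit, arbitrary two-qubit unitaries act on the edges of a matching. The circuit *implements* $\pi$ if it equals, up to a global phase, the unitary that moves the qubit at $v$ to $\pi(v)$ for all $v$.

**Theorem 15.** *A circuit that implements $\pi$ has depth at least $\max\{d,\sqrt{\Phi/33}\}$. Hence the minimum depth is $\Theta(\mathrm{rt}(\pi))$ for every permutation of a plane grid.*

The proof replaces the count of tokens that cross a ray by a difference of entropies; see Section 8.

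## 6 Details for Labeled Tokens

### 6.1 Details on Plane Grids

*Proof of Theorem 7.* Assume that $\pi$ is not the identity, and consider the tiling at a scale $L\ge d$. The hook of each token projects to its route. A unit square projects to a square of $H$ if its vertices lie in four different tiles, and to the zero flow otherwise. Each square $q$ of $H$ arises in this way from exactly one unit square $s_q$. Hence the unique filling is $y(q)=\varphi(s_q)$.

For the upper bound, take $L=\lceil d/\varepsilon+\sqrt{\Phi/\varepsilon}\,\rceil$. If $H$ has a square, then $m=L^2$, and so $\|y\|\le\Phi\le\varepsilon m$. Lemma 13 gives $O(d+\sqrt\Phi)$ rounds.

For the lower bound, let $T=\mathrm{rt}(\pi)\ge d$ and fix a unit square $s$. Pad the grid with idle tokens so that it splits into $T\times T$ tiles, four of which meet at $s$. The schedule stays valid and $\varphi(s)$ is unchanged. Lemma 11 with $L=T$ gives $|\varphi(s)|=O(T^2)$. ∎

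*Proof of Corollary 8.* By symmetry, assume that the grid has $h$ rows. An upward ray crosses at most $h$ edges, and each edge is used by at most $d$ hooks in each direction. So $\Phi\le dh$.

For the lower bound, rotate each of the $\lfloor h/2\rfloor$ concentric rings of an $h\times h$ subgrid one step counterclockwise. Then $d=1$ and $\Phi=\lfloor h/2\rfloor$. ∎

### 6.2 Details on the Hardness for General Graphs

An instance of Label Cover consists of a bipartite graph with sides $U$ and $U'$, an alphabet $\Sigma$, and a map $\psi_e:\Sigma\to\Sigma$ for every edge $e$. A labeling of the vertices satisfies $e=uw$, where $u\in U$, if $\psi_e$ maps the label of $u$ to the label of $w$. By [4, 19], for every $\delta>0$ it is NP-hard to distinguish instances in which some labeling satisfies all edges from those in which every labeling satisfies less than a $\delta$ fraction.

**Lemma 16.** *Consider systems $Ax=c$ in which $c$ has entries in $\{0,1\}$, $A$ has entries in $\{-1,0,1\}$ with at most three nonzeros in each row and column, and the incidence graph of variables and equations is connected. For every $B\ge1$, it is NP-hard to distinguish the following cases.*

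- *Yes: there is a solution with entries in $\{-1,0,1\}$.*
- *No: there is no integer solution with $\|x\|_\infty\le B$.*

*Proof.* We reduce from Label Cover with $\delta=1/B^2$. Let $M$ consist of $|\Sigma|$ columns of a Hadamard matrix of order $r$, where $r$ is the least power of two with $r\ge|\Sigma|$. For every vertex $u$, take vectors of variables $x_u\in\mathbb Z^\Sigma$ and $z_u\in\mathbb Z^r$ with
$$\sum_a x_{u,a}=1,\qquad Mx_u-z_u=0 .$$
For every edge $e=uw$ and every label $a'$, add the equation
$$\sum_{a:\,\psi_e(a)=a'}x_{u,a}-x_{w,a'}=0 .$$

If a labeling satisfies all edges, let $x_u$ be the indicator vector of the label of $u$. This gives a solution with entries in $\{-1,0,1\}$. The left side of each equation then has at most two nonzero terms, and these cancel if there are two. So all partial sums lie in $\{-1,0,1\}$.

Conversely, take an integer solution with all entries bounded by $B$. Then $\|x_u\|_2^2=\|z_u\|_2^2/r\le B^2$, so $x_u$ has between $1$ and $B^2$ nonzero entries. Label each $w\in U'$ by some $a'$ with $x_{w,a'}\ne0$. Label each $u\in U$ by a uniformly random element of the support of $x_u$. For an edge $e=uw$, the last equation shows that this support contains some $a$ with $\psi_e(a)=a'$. So each edge is satisfied with probability at least $\delta$, and some labeling satisfies a $\delta$ fraction of the edges.

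It remains to put the system into the required form. To make it connected, add to every equation one common variable that is forced to be $0$. Next, split each equation into equations with at most three terms, using new variables for its partial sums. Finally, replace each variable by a chain of copies, one per occurrence, with equations stating that consecutive copies are equal. These steps preserve both cases. ∎

*Proof of Theorem 5.* Take a system from Lemma 16 with $B=3g^2$.

**The base graph.** Start with the incidence graph, attach a loop to each equation, and replace every edge and every loop by a path with $4(g+1)$ edges. The resulting graph $K$ has maximum degree at most 5 and girth greater than $g+1$. Let $O_i$ be the oriented cycle that arises from the loop at equation $i$.

For each variable $j$, define a closed walk $W_j$ that starts at $j$. For each $i$ with $A_{ij}\ne0$ in turn, it goes to $i$, runs around $O_i$ in the direction given by the sign of $A_{ij}$, and returns. Its length is divisible by 4, and
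$$[W_j]=\sum_iA_{ij}[O_i].$$

**The instance.** A *ring over* a closed walk $W$ is an oriented cycle of new vertices, of the same length as $W$, together with the map $p$ that sends it step by step onto $W$. We build $G$ in levels.

- Level 0 consists of a ring $D_i$ over $O_i$ for each $i$ with $c_i=1$, and a ring $C_j^0$ over $W_j$ for each $j$. Two vertices of level 0 are adjacent whenever their images in $K$ are equal or adjacent.
- For $1\le t\le 2g+2$, level $t$ consists of a ring $C_j^t$ over $W_j$ for each $j$. Corresponding vertices of $C_j^{t-1}$ and $C_j^t$ are adjacent, so the rings of variable $j$ form a cylinder.
- Each ring $C_j^{2g+2}$ is made the boundary of a square grid, whose inner vertices are new.

At most seven vertices of level 0 have the same image, so the degree of $G$ is bounded by an absolute constant. The permutation $\pi$ rotates each ring $D_i$ one step forward and fixes all other vertices.

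**From a solution to a schedule.** Let $x$ be a solution with entries in $\{-1,0,1\}$. Let $r_j^t$ denote the permutation that rotates $C_j^t$ one step forward; here $t$ is an index, not an exponent. Within its square grid, $r_j^{2g+2}$ has $d=\Phi=1$. By Theorem 7, it takes $O(1)$ rounds.

Number the vertices of $C_j^t$ as $a_l$, and the corresponding vertices of $C_j^{t+1}$ as $a'_l$. Exchange $a_l$ with $a'_l$ for all $l$, and then exchange $a'_l$ with $a_{l+1}$ for all $l$. This realizes $r_j^t(r_j^{t+1})^{-1}$, and it takes $O(1)$ rounds by Lemma 3. The rotations of different rings commute, so
$$r_j^0=r_j^{2g+2}\prod_{t=0}^{2g+1}r_j^t\,(r_j^{t+1})^{-1}.$$
Factors whose indices $t$ have the same parity can be routed in parallel, as can different variables. Hence $\rho=\prod_j(r_j^0)^{x_j}$ takes $O(1)$ rounds, independently of $g$.

The permutation $\sigma=\pi\rho^{-1}$ moves only tokens of level 0, each by one step along its ring. The total flow of these moves in $K$ is $\sum_ic_i[O_i]-\sum_jx_j[W_j]=0$. As in Lemma 13, we exchange in pairs the tokens that cross an edge of $K$ in opposite directions. This takes one round. What remains is a permutation within the fibers of level 0. These are cliques, so two more rounds suffice. Thus $\mathrm{rt}(\pi)\le T_0$ for an absolute constant $T_0$.

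**From a schedule to a solution.** Take a schedule with at most $g$ rounds. Let $S$ be the set of vertices on levels $0,\dots,g+1$, and let $F=\sum_{v\in S}[Z_v]$. This is a circulation, because $\pi(S)=S$.

Tokens from $S$ stay on levels up to $2g+1$, and no other token reaches level 0. By Observation 1, $F$ therefore vanishes on all edges incident to level 0. So $F$ is a sum of circulations $F_j$, where $F_j$ lives on levels $1,\dots,2g+1$ of the $j$th cylinder.

Collapse this cylinder to a single ring. Then $F_j$ becomes a circulation on a cycle, that is, an integer multiple $x_j$ of the cycle. The number $x_j$ is the sum of the values of $F_j$ on $2g+1$ parallel edges, so $|x_j|\le(2g+1)g\le B$. The projection of $F$ to $K$ is therefore
$$\sum_jx_j[W_j]=\sum_i(Ax)_i[O_i].$$

On the other hand, for $v\in S$, the walk $Z_v$ projects to a walk with at most $g$ steps from $p(v)$ to $p(\pi(v))$. These two vertices are equal or adjacent. A closed walk in $K$ with at most $g+1$ steps is supported on a forest, so it has zero flow. Hence the projected walk has the same flow as the direct step from $p(v)$ to $p(\pi(v))$. Summing over $S$ shows that $F$ projects to $\sum_ic_i[O_i]$. The cycles $O_i$ are edge-disjoint, so $Ax=c$. ∎

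## 7 Details for Colored Tokens

*Proof of Theorem 14.* By Theorem 7, there is an integer $B=O(g^2)$ such that $\mathrm{rt}(\pi)\le g$ implies $\Phi\le B$. Take a system from Lemma 16 for this $B$. Replace every term $-x_j$ by a new variable $\bar x_j$, and add the equation $x_j+\bar x_j=0$. This preserves both cases. Now all coefficients are $0$ or $1$, and each equation still has at most three variables.

**Tests.** Let $R$ be the least power of two that is at least $(2B+1)^2$ times the number of equations. Take $R$ copies of the system on disjoint variables, and number all their variables $1,\dots,n$.

A *test* is a list of *items*, each of which is a variable or the constant $-1$. Its *value* is the sum of its items. We use two kinds of tests.

- Every variable forms a test on its own.
- For every equation $i$, every row of a Hadamard matrix of order $R$, and each of the two signs, there is one test. It runs through the copies at which the row has that sign. For each such copy, it lists the variables of equation $i$, followed by $-1$ if $c_i=1$.

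No variable occurs twice in one test. In the Yes case, use the same solution in all copies. Then every suffix of every test has a sum of absolute value at most 4.

In the No case, every integer assignment gives some test a value of absolute value greater than $B$. Suppose otherwise. Then all variables are bounded by $B$, so every copy violates an equation. Hence some equation is violated in at least $(2B+1)^2$ copies. Its vector of errors $e\in\mathbb Z^R$ has $\|e\|_2\ge2B+1$. So some row of the Hadamard matrix has an inner product with $e$ of absolute value at least $2B+1$. This inner product is the difference of two test values, a contradiction.

**Layout.** We measure coordinates in units of $\Lambda=g+2$ grid edges. Let $\lambda$ be the maximum length of a test. Test number $\theta\ge1$ has its *center* at $(X_\theta,Y)$, where $X_\theta=(4\lambda+2)\theta$ and $Y=2n+2\lambda+2$. Its $l$th item receives the box
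$$[X_\theta-2l,\;X_\theta+2l]\times[Y-2l,\;Y+2l].$$
Variable $j$ receives a horizontal strip between heights $2j$ and $2j+1$ that extends past all tests on both sides. If $j$ is the $l$th item of test $\theta$, we connect that box to the strip by the corridor
$$[X_\theta-2l,\;X_\theta-2l+1]\times[2j+1,\;Y-2l].$$

The strip, boxes and corridors of $j$ form a simple polygon $P_j$. The boundaries of these polygons and of the boxes of constant items meet only where a vertical side of a corridor crosses a horizontal side, away from corners. We assign each crossing vertex to the horizontal side.

The vertices assigned to the boundary of $P_j$ receive color $j$, and so do the tokens on them. Every other vertex has a color of its own. The tokens on the box boundary of a constant item have to move one step clockwise. All remaining tokens have to end where they start. The whole instance fits into a grid of polynomial size.

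**Yes case.** Shift the tokens of color $j$ by $x_j\in\{-1,0,1\}$ positions counterclockwise along the boundary of $P_j$. Then $d\le2$, and all hooks run along the boundaries. The winding number at $s$ is the sum of $x_j$ over the polygons that contain $s$, minus the number of constant boxes that contain $s$. The boxes that contain $s$ belong to a suffix of one test. In addition, $s$ lies in at most one corridor and at most one strip. So $\Phi\le6$, and Theorem 7 gives a schedule of constant length $T_1$.

**No case.** Suppose that a permutation $\pi$ with $\mathrm{rt}(\pi)\le g$ solves the instance. Each token of color $j$ moves a distance less than $\Lambda$. So its start and target are joined by an arc of the boundary of $P_j$ that has length at most $g$ and at most one bend. The arc and the hook either coincide or bound a rectangle with sides at most $g$. Such a rectangle stays away from all centers.

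The arcs of color $j$ sum to a circulation on the boundary of $P_j$, hence to an integer multiple $x_j$ of the counterclockwise boundary. The winding number at a unit square incident to a center thus equals the value of that test under $x$. All these values are bounded by $\Phi\le B$, a contradiction. ∎

## 8 Details for Quantum Gates

*Proof of Theorem 15.* Let the circuit have depth $T\ge1$. The output at $\pi(v)$ depends on the input at $v$, so $d\le T$.

Fix a unit square $s$. The horizontal and vertical *axes* through its center split the grid into four quadrants. Let $A$ and $B$ be the northwest and northeast quadrants, and let $t(A,B)$ count the vertices of $A$ that $\pi$ maps into $B$.

A hook that crosses the upward ray joins $A$ and $B$, unless it ends in the quadrant diagonally opposite to its start. There are at most $d^2$ such exceptions in each direction. Hence
$$|\varphi(s)|\le|t(A,B)-t(B,A)|+T^2. \tag{2}$$

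Put each qubit $v$ into a Bell pair with a reference qubit $v^*$, and apply a unitary $U$ to the original qubits. With $S$ denoting von Neumann entropy in bits, define
$$\nu(U)=S(B^*\cup A)-S(A^*\cup B).$$
If $U$ implements $\pi$, the state consists of Bell pairs between $v^*$ and $\pi(v)$. Then $S(A^*\cup B)=|A|+|B|-2t(A,B)$, and so
$$\nu(U)=2\bigl(t(A,B)-t(B,A)\bigr). \tag{3}$$

We now bound $\nu(U)$ in terms of $T$. A gate is an *ancestor* of another if they are equal, or if a chain of gates in increasing layers leads from the first to the second, with consecutive gates sharing a qubit.

Let $\mathcal G$ consist of all ancestors of gates that cross an axis. Every gate of $\mathcal G$ lies in the strip of width $2T$ around one of the axes. The two strips intersect in a central $2T\times2T$ box. Let $\mathcal G_0$ consist of all ancestors of those gates of $\mathcal G$ that touch this box. The gates of $\mathcal G_0$ act on a set $Q$ of at most $16T^2$ qubits.

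Both sets are closed under taking ancestors. So $U=U_2U_1U_0$, where $U_0$ consists of $\mathcal G_0$, $U_1$ consists of $\mathcal G\setminus\mathcal G_0$, and $U_2$ consists of the remaining gates. We treat the three factors in turn.

- The unitary $U_2$ acts on each quadrant separately, so it does not affect $\nu$.
- Applying $U_0$ to the Bell pairs is the same as applying its transpose to $Q^*$. For any set $J$ of qubits, this leaves $S(J\setminus Q^*)$ unchanged, and $|S(J)-S(J\setminus Q^*)|\le|Q|$. So omitting $U_0$ changes $\nu$ by at most $4|Q|\le64T^2$.
- The unitary $U_1$ acts separately on the four disjoint *arms* that remain of the strips outside the central box. Its state is a product over the arms and the idle sites, so $\nu(U_1)$ is a sum over these parts. A part that misses $A$ or $B$ contributes $0$, because its two entropies are those of maximally mixed states on equally many qubits. The only other part is the north arm, which lies within $A\cup B$. Its two entropies belong to complementary subsystems of a pure state, so they are equal. Thus $\nu(U_1)=0$.

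Therefore $|\nu(U)|\le64T^2$. With (2) and (3), this gives $\Phi\le33T^2$. The last claim of the theorem follows from Theorem 7, since a swap is a two-qubit gate. ∎

## 9 Conclusion

We have shown that parallel token swapping has a constant-factor approximation on grids and lattices of fixed dimension. Unless P = NP, it has none on general graphs of bounded degree, or for colored tokens on plane grids.

One group of open questions concerns the graph classes in between. Is there a constant-factor approximation for trees, or for planar graphs? Our algorithm needs tiles that have many spare vertices and can be sorted quickly, and these classes do not provide them.

A second group concerns the variants. Theorem 14 uses many colors, and we do not know what happens for a fixed number of colors. Theorem 15 is proved only in the plane, and it is natural to ask for the same statement in higher dimensions.

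Finally, our constants are large and we have not optimized them. When the optimum is comparable to the shorter side of the grid, the bound of [7] is the better one. Finding a small approximation factor would be valuable for qubit routing in practice.

## References

[1] O. Aichholzer, E. D. Demaine, M. Korman, A. Lubiw, J. Lynch, Z. Masárová, M. Rudoy, V. Vassilevska Williams, N. Wein. Hardness of token swapping on trees. *ESA*, 2022. arXiv:2103.06707.

[2] N. Alon, F. R. K. Chung, R. L. Graham. Routing permutations on graphs via matchings. *SIAM J. Discrete Math.* 7, 1994.

[3] S. Arora, L. Babai, J. Stern, Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. *J. Comput. Syst. Sci.* 54, 1997.

[4] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45, 1998.

[5] A. Banerjee, X. Liang, R. Tohid. Locality-aware qubit routing for the grid architecture. arXiv:2203.11333, 2022.

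[6] I. Banerjee, D. Richards. New results on routing via matchings on graphs. *FCT*, 2017.

[7] I. Bansal, O. Günlük, R. Shapley. Parallel token swapping for qubit routing. *Discrete Appl. Math.* 377, 2025. arXiv:2411.18581.

[8] A. Bapat, A. M. Childs, A. V. Gorshkov, E. Schoute. Advantages and limitations of quantum routing. *PRX Quantum* 4, 2023.

[9] M. Charikar, A. Newman, A. Nikolov. Tight hardness results for minimizing discrepancy. *SODA*, 2011.

[10] A. M. Childs, E. Schoute, C. M. Unsal. Circuit transformations for quantum architectures. *TQC*, 2019.

[11] E. D. Demaine, S. P. Fekete, P. Keldenich, H. Meijer, C. Scheffer. Coordinated motion planning: Reconfiguring a swarm of labeled robots with bounded stretch. *SIAM J. Comput.* 48, 2019. arXiv:1801.01689.

[12] Z. Gong, L. Piroli, J. I. Cirac. Topological lower bound on quantum chaos by entanglement growth. *Phys. Rev. Lett.* 126, 2021.

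[13] D. Gross, V. Nesme, H. Vogts, R. F. Werner. Index theory of one dimensional quantum walks and cellular automata. *Commun. Math. Phys.* 310, 2012.

[14] R. Hassin. Maximum flow in $(s,t)$ planar networks. *Inf. Process. Lett.* 13, 1981.

[15] S. Hiken, N. Wein. Improved hardness-of-approximation for token-swapping. *ESA*, 2025.

[16] J. Kawahara, T. Saitoh, R. Yoshinaka. The time complexity of permutation routing via matching, token swapping and a variant. *J. Graph Algorithms Appl.* 23, 2019.

[17] T. Miltzow, L. Narins, Y. Okamoto, G. Rote, A. Thomas, T. Uno. Approximation and hardness of token swapping. *ESA*, 2016.

[18] H. C. Po, L. Fidkowski, T. Morimoto, A. C. Potter, A. Vishwanath. Chiral Floquet phases of many-body localized bosons. *Phys. Rev. X* 6, 2016.

[19] R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27, 1998.

[20] M. S. Rudner, N. H. Lindner, E. Berg, M. Levin. Anomalous edge states and the bulk-edge correspondence for periodically driven two-dimensional systems. *Phys. Rev. X* 3, 2013.

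[21] J. Yu. Constant-factor time-optimal multi-robot routing on high-dimensional grids in mostly sub-quadratic time. arXiv:1801.10465, 2018.
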